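# Sfermion Masses in Semi-Direct Gauge Mediation with the 4-1 Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the leading, three-loop sfermion masses in Semi-Direct Gauge Mediation with a Higgsed hidden gauge group, for any ratio of the messenger mass to the vector masses. The answer is a single integral over a kernel, which we obtain in closed form and prove to be positive and increasing. For the 4-1 model we solve for the vacuum algebraically and prove that these squared masses are positive for every Fayet-Iliopoulos term, messenger mass and ratio of hidden gauge couplings. We also correct the one-loop messenger masses, in which the mixing between the hidden vector multiplets had been omitted.

## 1. Introduction and summary

In Semi-Direct Gauge Mediation [1], the messengers have a supersymmetric mass $m$ and learn of SUSY breaking only through hidden gauge fields. Elvang and Wecht [2] realized this with the $SU(4)\times U(1)$ model of [3]. They found the tree-level messenger splitting $m_d^2$ and, setting $g_4=0$, the one-loop off-diagonal mass and supertrace. They left open the size and sign of the sfermion masses.

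The messenger spectrum alone does not settle this question, because a non-zero supertrace makes the sfermion masses depend on a cutoff [4]. The Higgsed models were analyzed in terms of that spectrum in [5]. Argurio, Bertolini, Ferretti and Mariotti [6] included all diagrams and expressed the sfermion masses through a kernel, for which they gave three Taylor coefficients and a numerical estimate. Their treatment is perturbative in the hidden vector masses, and they left the Higgsed case aside. The variant of the 4-1 model in [7] avoids the question by charging the sfermions under the hidden $U(1)$.

Here we answer it in the original model. The results are:

- An algebraic solution for the vacuum at any Fayet-Iliopoulos (FI) term $\xi$, with a proof of uniqueness (Section 2).
- The one-loop messenger masses for any $g_1/g_4$, with a proof that the supertrace is negative. In the regime $g_1\ll g_4$ of [2], the off-diagonal mass at $\xi=0$ is smaller than reported there by a factor 1.75 (Section 3).
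- The three-loop sfermion masses (4.6), to all orders in the vector masses, with the kernel of [6] in closed form (4.7). They are always positive in the 4-1 model, and also in the 3-2 model of [1] with $g_2\ll g_3$ (Section 4).

In Section 5 we compare with the negative two-loop term, which is of higher order in SUSY breaking, and find how light the messengers may be. Throughout, "sfermion mass" means the part proportional to the Standard Model Casimirs. A hypercharge D-term is a separate, UV-dependent contribution.

Appendix A evaluates the kernel, and Appendix B proves that it increases.

## 2. The vacuum of the 4-1 model

The hidden fields $S,F,\bar F,A$ transform as ${\bf 1}_4,{\bf 4}_{-3},\bar{\bf 4}_{-1},{\bf 6}_2$. There are $N_f$ messenger pairs $L,\bar L$ of charge $\pm q$. The tree-level superpotential is $hS\bar FF+mL\bar L$, and we assume $h\ll g_1,g_4\ll1$ at fixed $\xi$. Fields, $\sqrt{|\xi|}$ and vector masses are measured in units of $\Lambda h^{-1/5}$, and soft masses in units of $\Lambda h^{4/5}$.

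The $SU(4)$ flat directions are [2]
$$A_{12}=A_{34}=a/\sqrt2,\qquad F_1=\bar F^1=b,\qquad S=c .$$
Since $a^2\propto{\rm Pf}A$ and $b^2=\bar FF$ are holomorphic invariants, $a,b,c$ serve as chiral coordinates. With $U$ the $U(1)$ vector superfield,
$$K=|a|^2e^{2U}+2|b|^2e^{-2U}+|c|^2e^{4U}+\xi U,\qquad W=b^2c+\frac{2}{ab}.\tag{2.1}$$
Write $U=-{\cal D}\theta^4$, so that $m_d^2=q{\cal D}$. The phases enter the potential only through $ab^3c$, which prefers to be positive. We may therefore take real fields, with
$$V=b^4+2\Big(bc-\frac1{ab^2}\Big)^2+\frac4{a^4b^2}+{\cal D}\,(2a^2-4b^2+4c^2+\xi),\tag{2.2}$$
where ${\cal D}$ acts as a Lagrange multiplier.

A minimum exists. An upper bound on $V$ bounds $b$, the constraint then bounds $a$ and $c$, and the third term keeps $a$ and $b$ away from zero. Since $c=0$ is not stationary, $a,b,c>0$ there.

Define $t=ab^3c$, $u=1-t$, $r=a^2/b^2$, $w=a^2b^8$ and $\delta=a^2b^6{\cal D}$. The stationarity conditions are
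$$r\delta=u+\frac4r,\qquad 2\delta=w-u(t+2)-\frac2r,\qquad 2\delta t=uw.\tag{2.3}$$
The first and third exclude $u=0$, so we can introduce
$$y=\frac2{ru},\qquad s=y(1+2y).$$
These two equations give $\delta=u^2s/2$ and $w=tus$. The second is then linear in $t$:
$$t=\frac{2(1+y+y^2)}{4y^2+2y-1},\qquad u=\frac{2y^2-3}{4y^2+2y-1}.\tag{2.4}$$
Positivity of $t,r,w$ requires $4y^2+2y>1$, $uy>0$ and $1+2y>0$. Together these mean $y>\sqrt{3/2}$. The vevs are
$$a^{10}=\frac{16t(1+2y)}{u^3y^3},\qquad b^{10}=\frac{tu^2y^2(1+2y)}2,\qquad c^{10}=\frac{t^6}{2u^3y^3(1+2y)^4}.\tag{2.5}$$

As $y$ grows, $u$ increases from $0$ to $1/2$. Hence $b$ increases while $a$ and $c$ decrease, and $\xi=4b^2-2a^2-4c^2$ increases from $-\infty$ to $\infty$. Each $\xi$ therefore has exactly one vacuum, up to symmetries.

Let $f=u/(ab^3)$, so that ${\cal D}=sf^2/2$. With the F-terms from (2.1), the gauge-invariant superfields $|a|^2e^{2U}$, $|b|^2e^{-2U}$ and $|c|^2e^{4U}$ are
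$$\begin{aligned}
&a^2\,|1+yf\theta^2|^2\,(1-sf^2\theta^4),\\
&b^2\,|1+f\theta^2|^2\,(1+sf^2\theta^4),\\
&c^2\,|1-sf\theta^2|^2\,(1-2sf^2\theta^4).
\end{aligned}\tag{2.6}$$
Any function $X(a^2,b^2,c^2)$ becomes a superfield through (2.6). We call its $\theta^2$ and $\theta^4$ components $X_F$ and $X_D$.

At $\xi=0$ the constraint is $4y^4-6y^3-16y^2-5y-1=0$. This gives $y=2.98804$, $f=0.1830$, $(a,b,c)=(1.492,1.102,0.318)$ and ${\cal D}=0.349$, matching the numerical minimum of [2].

## 3. Messenger masses

### 3.1 The $U(1)$ propagator

The vector multiplets contribute to the one-loop Kähler potential [8]
$$K^{(1)}=-\int\frac{d^4k}{(2\pi)^4k^2}\,{\rm Tr}\ln\Big(1+\frac{{\cal M}^2}{k^2}\Big),\qquad {\cal M}^2_{IJ}=g_Ig_J\,\phi^\dagger\{T_I,T_J\}\phi .$$
Label the $U(1)$ by $I=0$. A small self-energy, $g_1^{-2}\to g_1^{-2}+\delta C(k^2)$, changes $K^{(1)}$ by
$$\delta K=-\frac{\alpha_1}{4\pi}\int dk^2\,k^2\,\delta C\;\Delta,\qquad \Delta=\big[(k^2+{\cal M}^2)^{-1}\big]_{00}.\tag{3.1}$$

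The $U(1)$ mixes with two $SU(4)$ generators, ${\rm diag}(1,-1,0,0)/2$ and ${\rm diag}(1,1,-1,-1)/\sqrt8$. Under these, $F_1$ has charge vector $e=(1/2,1/\sqrt8)^T$, and
$$\frac{{\cal M}^2_{IJ}}{2g_Ig_J}=\begin{pmatrix}4a^2+10b^2+16c^2&-2b^2e^T\\-2b^2e&2b^2ee^T+{\rm diag}(0,a^2/2)\end{pmatrix}.$$
Block inversion gives, with $\kappa=k^2/2g_4^2$,
$$\Delta=\frac1{k^2+8g_1^2(\lambda+\eta)},\qquad\lambda=a^2+2b^2+4c^2,\qquad\frac1\eta=\frac2{b^2}+\frac1\kappa+\frac1{2\kappa+a^2}.\tag{3.2}$$

Setting $g_4=0$, as in [2], gives $\eta=b^2/2$. For $g_1\ll g_4$, however, $\eta$ drops out, because $8g_1^2\eta<4k^2g_1^2/g_4^2$. The messengers then couple to a single vector with
$$M^2=8g_1^2\lambda .$$
The mixing thus changes the field dependence of the vector mass at leading order.

### 3.2 The sign of $\Delta_D$

We now show that
$$\Delta_D<0\qquad\text{for all }k^2,\ \xi\text{ and }g_1/g_4.\tag{3.3}$$
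For positive $X$, define
$${\cal E}[X]=-X^2(1/X)_D=X_D-2X_F^2/X .$$
The Cauchy-Schwarz inequality gives ${\cal E}[X+Y]\ge{\cal E}[X]+{\cal E}[Y]$, and ${\cal E}$ vanishes on constants. It is enough to show that ${\cal E}[\lambda]+{\cal E}[\eta]>0$.

Put $\nu=2y^2-3>0$. From (2.4)–(2.6),
$$\lambda=\frac{2b^2}{\nu s}\Pi_0,\qquad\lambda_F=\frac{4b^2f}{\nu}\Pi_1,\qquad\lambda_D=\frac{2b^2f^2}{\nu}\Pi_2,\tag{3.4}$$
where
$$\Pi_0=s(2y^2+4y+1)+3,\qquad\Pi_1=y^2-y-4,\qquad\Pi_2=12y^4+10y^3-6y^2-8y-10 .$$
For $y>\sqrt{3/2}$ we have $\Pi_0>8s$. Moreover,
$$\Pi_2-\Pi_1^2=\nu\Big(\frac{11}2y^2+6y+\frac{35}4\Big)+2y+\frac14 .$$
Therefore
$${\cal E}[\lambda]=\frac{2b^2f^2}\nu\Big(\Pi_2-\frac{8s}{\Pi_0}\Pi_1^2\Big)>b^2f^2\Big(11y^2+12y+\frac{35}2\Big).\tag{3.5}$$

Next, (2.6) gives ${\cal E}[b^2]=b^2f^2(s-1)>0$ and ${\cal E}[a^2]=-a^2f^2(3y^2+y)$. The $\theta^4$ component of $1/\eta$ then yields
$${\cal E}[\eta]=\eta^2\Big(\frac{2{\cal E}[b^2]}{b^4}+\frac{{\cal E}[2\kappa+a^2]}{(2\kappa+a^2)^2}\Big)\ge-\frac{b^2f^2}{16}(3y^2+y).\tag{3.6}$$
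Here we used $\eta^2\le\kappa b^2/2$ and $8\kappa a^2\le(2\kappa+a^2)^2$. The sum of (3.5) and (3.6) is positive, which proves (3.3).

### 3.3 Radiative corrections

When the messengers are much lighter than the vectors, a messenger background acts in (3.1) as $\delta C=2q^2(|L|^2+|\bar L|^2)/k^2$. It also shifts the D-flatness condition, but this effect is odd in $q$ and cancels in the product of wave function factors $Z_LZ_{\bar L}$. So
$$\ln Z_LZ_{\bar L}=-\frac{\alpha_1q^2}{\pi}\int dk^2\,\Delta .$$
In the conventions of [2], where the supertrace counts each complex scalar once,
$$m_{od}^2=-\frac{\alpha_1q^2}\pi\,m\int dk^2\,\Delta_F,\qquad{\rm Str}\,m^2_{\rm msg}=\frac{\alpha_1q^2N_f}\pi\int dk^2\,\Delta_D.\tag{3.7}$$
By (3.3), the supertrace is always negative.

For $g_1\ll g_4$ the two integrals equal $-\ell_F$ and $-\ell_D$, where
$$\ell_F=(\ln\lambda)_F=\frac{2sf\,\Pi_1}{\Pi_0},\qquad\ell_D=(\ln\lambda)_D=\frac{sf^2\Pi_2}{\Pi_0}-\ell_F^2.\tag{3.8}$$
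For $g_4=0$ one replaces $\lambda$ by $\lambda+b^2/2$. The two limits compare as follows.

| | $g_1\ll g_4$ | $g_4=0$ |
|---|---|---|
| $m_{od}^2/(\alpha_1q^2m)$ at $\xi=0$ | $0.0073$ | $0.0128$ |
| ${\rm Str}\,m^2_{\rm msg}/(\alpha_1q^2N_f)$ at $\xi=0$ | $-0.391$ | $-0.374$ |
| $\xi$ at which $m_{od}^2=0$ | $-1.29$ | $-2.31$ |

The last column reproduces the numbers of [2]. The middle column is the one that applies in the regime assumed there.

## 4. Sfermion masses

Let the messengers form $N=N_f/5$ copies of ${\bf 5}+\bar{\bf 5}$, and write
$$m^2_{\tilde f}=\frac N2\sum_iC_i(\tilde f)\Big(\frac{\hat\alpha_i}{4\pi}\Big)^2{\cal A},\tag{4.1}$$
where $\hat\alpha_i$ and $C_i$ are the visible couplings and Casimirs. To find ${\cal A}$ it suffices to take a visible $U(1)$ with coupling $\hat g$, one messenger pair and a matter field $Q$, all of unit charge. Then $m_Q^2=(\hat\alpha/4\pi)^2{\cal A}$.

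Following [9], we give $Q$ a background value, so that the visible vector has mass $\mu^2=2\hat g^2|Q|^2$. The $|Q|^2$ term in the three-loop Kähler potential comes from a messenger loop crossed by one visible and one hidden vector. It is given by (3.1), with $\delta C$ the $O(\mu^2)$ part of the supersymmetric two-loop self-energy. By supersymmetry, $\delta C$ can be read from the two-point function of the hidden auxiliary field.

### 4.1 The messenger loop

Let the messenger scalars have squared masses $m^2\pm D(x)$ and Euclidean propagators $G_\pm=G_0+\delta G_\pm$. The visible current is
$${\cal J}=(1-\theta^4D)L^\dagger L-(1+\theta^4D)\bar L^\dagger\bar L .$$
In super-Feynman gauge the visible propagator is $-2\hat g^2\delta^4(\theta-\theta')/(p^2+\mu^2)$, and the seagull graph vanishes. The two-loop effective action is
$$\Gamma=\hat g^2\int d^4x\,d^4x'\int\frac{d^4p}{(2\pi)^4}\frac{e^{ip(x-x')}}{p^2+\mu^2}\,{\cal F},\qquad{\cal F}=\int d^4\theta\,\langle{\cal J}(x,\theta){\cal J}(x',\theta)\rangle.\tag{4.2}$$

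The background changes only the scalar and auxiliary field propagators. At equal $\theta$, and with $\nabla=\partial-\partial'$,
$$\langle LL^\dagger\rangle=G_0+e^{i\theta\sigma\bar\theta\cdot\nabla}\delta G_++\theta^4m^2\delta G_-,\qquad\langle L\bar L\rangle=-m\theta^2(\delta G_++\delta G_-).$$
The propagator $\langle\bar L\bar L^\dagger\rangle$ follows from $+\leftrightarrow-$. Writing $D'=D(x')$, Wick's theorem gives
$$\begin{aligned}{\cal F}=\sum_\pm\Big[&\tfrac12G_\pm\nabla^2\delta G_\pm-\tfrac12(\nabla\delta G_\pm)^2+2m^2G_\pm\delta G_\mp\mp(D+D')G_\pm^2\Big]\\&-2m^2(\delta G_++\delta G_-)^2 .\end{aligned}$$

With $k^2=-(\partial+\partial')^2$, the equations of motion imply
$$\nabla^2\delta G_\pm=(4m^2+k^2)\delta G_\pm\pm2(D+D')G_\pm .$$
Inside (4.2), an overall $-\nabla^2/4$ becomes $p^2$ and an overall $\partial+\partial'$ vanishes. Hence
$${\cal F}\simeq\sum_\pm\Big[\delta G_\pm(p^2+k^2+2m^2)\delta G_\pm+4m^2G_0\,\delta G_\pm\pm(D+D')G_\pm\delta G_\pm\Big].\tag{4.3}$$
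The part quadratic in $D$ is $2T|D(k)|^2/16\pi^2$. With $P_l=l^2+m^2$,
$$T(p,k)=\int\frac{d^4l}{\pi^2}\left[\frac{p^2+k^2+2m^2}{P_lP_{l+p}P_{l+k}P_{l+p+k}}+\frac{4m^2}{P_l^2P_{l+p}P_{l+k}}-\frac2{P_lP_{l+p}P_{l+k}}\right].\tag{4.4}$$

### 4.2 The three-loop mass

Appendix A shows that $T(0,k)=0$, so (4.2) can be expanded to first order in $\mu^2$. Denoting angular averages by brackets, define
$${\cal K}(k^2/m^2)=-4k^2\int_0^\infty\frac{dp^2}{p^2}\,\langle T(p,k)\rangle.\tag{4.5}$$
The self-energy enters $\Gamma$ as $-\delta C|D|^2/2q^2$. Thus
$$\delta C=-2q^2\Big(\frac{\hat\alpha}{4\pi}\Big)^2|Q|^2\,\frac{\cal K}{k^2}.$$
Inserting this in (3.1) and taking minus the $\theta^4$ component, we obtain
$$\boxed{\;{\cal A}_3=-\frac{\alpha_1q^2}{2\pi}\int_0^\infty dk^2\;{\cal K}(k^2/m^2)\,\Delta_D(k^2)\;}\tag{4.6}$$
This is the leading term in the couplings at order $|F|^2$. It holds for any weakly coupled Higgsed hidden sector and any $m/M$.

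The integral (4.5) is evaluated in Appendix A. With $z=4\sinh^2(\omega/2)$,
$$\boxed{\;{\cal K}(z)=2z(z+2)\,{\cal I}'(z)-4\,{\cal I}(z)-\frac{4z\,\omega^2}{z+4}\;}\tag{4.7}$$
where
$$\begin{aligned}{\cal I}&=\Phi(1)+\Phi(e^{-2\omega})-2\Phi(e^{-\omega}),\\ \Phi(x)&=6\,{\rm Li}_3(x)-4\ln x\,{\rm Li}_2(x)-\ln^2x\,\ln(1-x).\end{aligned}\tag{4.8}$$
Equivalently, ${\cal I}(0)=0$ and
$$\frac{d{\cal I}}{d\omega}=2{\cal G},\qquad{\cal G}=\int_\omega^{2\omega}\frac{\tau^2\,d\tau}{4\sinh^2(\tau/2)} .$$

There are two independent checks. At small $z$,
$${\cal I}=z-\frac{13}{72}z^2+\frac{97}{2700}z^3-\frac{5309}{705600}z^4+\dots,$$
which gives
$${\cal K}=\frac5{18}z^2-\frac{137}{1350}z^3+\frac{5437}{176400}z^4+\dots$$
All three coefficients agree with the component calculation in eq. (21) of [6].

At large $z$,
$${\cal K}=8\,[\ln z+1-3\zeta(3)]+O(\ln^2z/z).\tag{4.9}$$
The coefficient 8 is the one required by the two-loop RG equation [10]. A common messenger soft mass $\delta m^2$ gives $dm_Q^2/d\ln\mu_R^2=8(\hat\alpha/4\pi)^2\delta m^2$. Equation (4.9) replaces the numerical fit $14.4\log z-10.3$ of [6].

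### 4.3 Sign and limits

Appendix B proves that ${\cal K}$ increases strictly from ${\cal K}(0)=0$. Combined with (3.3), this gives our main conclusion: *in the 4-1 model ${\cal A}_3$ is positive, and strictly decreasing in $m$, for every $\xi$ and every $g_1/g_4$.*

For $g_1\ll g_4$,
$$-\Delta_D=\frac{(M^2)_D}{(k^2+M^2)^2}-\frac{2\,(M^2)_F^2}{(k^2+M^2)^3}.$$
For light messengers, (4.9) gives
$${\cal A}_3=\frac{4\alpha_1q^2}\pi\Big[\ell_D\Big(\ln\frac{M^2}{m^2}+1-3\zeta(3)\Big)+\ell_F^2\Big],\qquad m\ll M.\tag{4.10}$$
Only the logarithm could have been inferred from the supertrace.

For heavy messengers we need
$$\int_0^\infty\frac{\cal K}{z^2}\,dz=\Big[\frac{4{\cal I}}z+2{\cal I}\Big]_0^\infty-\int_0^\infty\frac{2\omega^2d\omega}{\sinh\omega}=5\zeta(3)-4,$$
so that
$${\cal A}_3=\frac{\alpha_1q^2}{2\pi}\,[5\zeta(3)-4]\,(\ell_D+\ell_F^2)\,\frac{M^2}{m^2},\qquad m\gg M.\tag{4.11}$$

At $\xi=0$ we have $\ell_D=1.229$ and $\ell_F=0.0229$. Restoring units,
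$${\cal A}_3=\alpha_1q^2h^{8/5}\Lambda^2\times\begin{cases}1.56\,[\ln(M^2/m^2)-2.61],&m\ll M,\\[2pt]0.393\,M^2/m^2,&m\gg M.\end{cases}\tag{4.12}$$

### 4.4 Other hidden sectors

Whenever $\Delta=1/(k^2+M^2)$, an integration by parts and $d{\cal K}>0$ give
$$-\int dk^2\,{\cal K}\,\Delta_D=\int d{\cal K}\;[\ln(k^2+M^2)]_D\;\ge\;(\ln M^2)_D\int\frac{M^2\,d{\cal K}}{k^2+M^2}.\tag{4.13}$$
So if such a vector gives light messengers a negative supertrace, it gives positive sfermion masses at every $m$.

As an example, take the 3-2 model of [1] with $g_2\ll g_3$. The messengers are $SU(2)$ doublets, so $\alpha_1q^2\Delta$ is replaced by $\frac{\alpha_2}{4}\sum_I(k^2+M_I^2)^{-1}$. Eliminating the $SU(3)$ vectors as in Section 3.1 gives, in the notation of [1],
$$M_{1,2}^2=\frac{g_2^2a^4}{a^2+b^2},\qquad M_3^2=\frac{g_2^2}4(3a^2-b^2).$$
The vacuum found there has $a=1.164$, $b=1.131$ and $m_d^2=1.48$. The analogues of (2.6) are
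$$a^2|1+0.15\,\theta^2|^2(1+\tfrac12m_d^2\theta^4),\qquad b^2|1+0.45\,\theta^2|^2(1-\tfrac12m_d^2\theta^4).$$
Then $(\ln M_{1,2}^2)_D\simeq1.44$ and $(\ln M_3^2)_D\simeq1.36$, so the three-loop sfermion masses are positive for all $m$. Setting $g_3=0$, as in [1], gives $0.74$ for each vector, which underestimates the supertrace by a factor 1.9.

## 5. Phenomenology

The tree-level splitting also contributes to the sfermion masses. It does so at two loops, but at higher order in $\rho=|m_d^2|/m^2$. For constant $D$, with $m=1$ and $E=1+v(1-v)p^2$, the term of even order $n$ in (4.3) is
$$\frac{2\rho^n}{16\pi^2}\int_0^1dv\left[\frac{2+p^2(1-2v^n)}{nE^n}-\frac{2(1-v^{n-1})}{(n-1)E^{n-1}}\right].$$
Integrating with $dp^2/p^2$ gives, in terms of harmonic numbers $H_n$,
$${\cal A}_2=-4m^2\sum_{n=4,6,\dots}\frac{4H_n-6}{n(n-1)}\,\rho^n=-\frac79\,m^2\rho^4+\dots\tag{5.1}$$
This is the known D-term contribution [4, 11], and it provides a further check of (4.3).

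The total is ${\cal A}={\cal A}_2+{\cal A}_3$. For small $\alpha_1$ the two terms cancel at small $\rho$. At $\xi=0$, with $g_1\ll g_4$ and $m\ll M$, the total is positive when
$$\rho^3<5.76\;\alpha_1|q|\,\Big[\ln\frac{M^2}{m^2}-2.61\Big].\tag{5.2}$$
The relative corrections are of order $\rho$ or of order the couplings, up to logarithms. Stability of the messengers only requires $\rho<1$, so (5.2) is the stronger lower bound on $m$. For other $\xi$ the bound follows from (3.8) and (4.10).

Gaugino masses remain small. For $m\ll M$, the one-loop graph linear in $m_{od}^2$ is proportional to [12]
$$g(\rho)=\rho^{-2}\big[(1+\rho)\ln(1+\rho)+(1-\rho)\ln(1-\rho)\big].$$
The chiral rescaling that turns $Z_LZ_{\bar L}$ into $m_{od}^2$ is anomalous. The anomaly does not depend on $\rho$, and it cancels the graph at $\rho=0$; this is gaugino screening [13]. At this loop order, with $g_1\ll g_4$, what remains is
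$$|m_{\lambda_i}|=N\,\frac{\hat\alpha_i}{4\pi}\,\frac{\alpha_1q^2}\pi\,|\ell_F|\,\big[g(\rho)-1\big],\qquad g(\rho)-1=\frac{\rho^2}6+\dots$$
Higher loops can compete with this at small $\rho$. Away from the boundary of (5.2), the gauginos are much lighter than the sfermions.

Finally, the hidden D-term breaks messenger parity. The one-loop hypercharge tadpole vanishes for degenerate $SU(5)$ multiplets, but it can arise from kinetic mixing, from doublet-triplet splitting, or at higher loops [12]. It adds to (4.1) a term proportional to hypercharge. That term depends on the UV completion, and a realistic model must keep it small.

## Appendix A. Evaluation of the kernel

Set $m=1$, $z=k^2$, $\sigma=l^2$ and $P=1+\sigma$. We compute $I=\int dp^2\langle T\rangle/p^2$, so that ${\cal K}=-4zI$.

### A.1 Angular averages

The quantity $v=\sigma\langle P_{l+k}^{-1}\rangle$ is the smaller root of $zv^2-(1+\sigma+z)v+\sigma=0$. It runs from 0 to 1 as $\sigma$ runs from 0 to $\infty$. With $\bar v=1-v$ and $E=1+zv\bar v$,
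$$\sigma=\frac{v(1+z\bar v)}{\bar v},\qquad P=\frac E{\bar v},\qquad\sigma\,d\sigma\,\langle P_{l+k}^{-2}\rangle=\frac{v\,dv}{\bar v}.$$
Therefore $T(0,k)=\int d\Omega$, where
$$d\Omega=(z+2)\frac{v\bar v}{E^2}\,dv+v\,d\Big(\frac{2\sigma}{P^2}\Big)=d\Big(\frac{2v\sigma}{P^2}\Big)-\frac{E-1}{zE^2}\,dE.\tag{A.1}$$
At both endpoints $v\sigma/P^2=0$ and $E=1$, so $T(0,k)=0$.

The same average, with $p$ in place of $k$, gives as $\epsilon\to0$
$$\int_\epsilon^\infty\frac{dp^2}{p^2}\langle P_{l+p}^{-1}\rangle=\frac{\chi-\ln\epsilon}P,\qquad\chi=1+\Big(1-\frac1\sigma\Big)\ln P.\tag{A.2}$$

### A.2 The box

Let ${\cal B}(p^2)$ be the averaged four-propagator integral in (4.4), with unit numerator. Then ${\cal B}(0)=\int_0^1dv\,v\bar v/E^2$. We use one published integral, the two-loop master diagram with four equal masses [14]:
$$\int dp^2\,{\cal B}=\int\frac{d^4p\,d^4l}{\pi^4}\,\frac1{p^2P_lP_{l+p}P_{l+k}P_{l+p+k}}=\frac{{\cal I}(k^2/m^2)}{k^2},\tag{A.3}$$
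with ${\cal I}$ as in (4.8).

Applying $p\cdot\partial_p$ at fixed $l+p$ gives the triangle identity [15]
$$p^2\partial_{p^2}{\cal B}=-{\cal B}+\frac{p^2}4\,\partial_{m^2}{\cal B}+\Big\langle\int\frac{d^4l}{\pi^2}\frac1{P_l^2P_{l+k}P_{l+k+p}}\Big\rangle .$$
Integrate this with $dp^2/p^2$, use (A.2) and (A.3), and substitute in (4.4). The $\ln\epsilon$ terms multiply $T(0,k)$ and drop out. We are left with
$$I=\frac{\cal I}z+(z+2)\Big[{\cal B}(0)-\frac{{\cal I}'}4\Big]+\int\chi\,d\Omega.\tag{A.4}$$

### A.3 The remaining integral

Use the second form of (A.1) and integrate its first term by parts. This gives
$$\int\chi\,d\Omega=-(z+2){\cal B}(0)+\int_0^1dv\,\ln P\,\Big[\frac z{1+z\bar v}-\frac{zv+2\bar v}E\Big].$$
The integrals needed are
$$\int_0^1\frac{z\ln P}{1+z\bar v}\,dv=\omega^2,\qquad\int_0^1\frac{z(2v-1)\ln P}E\,dv=\frac{\omega^2}2,$$
$$2\sinh\omega\int_0^1\frac{\ln P}E\,dv=\int_\omega^{2\omega}\tau\coth\frac\tau2\,d\tau .$$
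In each case both sides vanish at $\omega=0$. Their derivatives agree after an integration by parts, using $\int_0^1dv/E=\omega/\sinh\omega$. The third identity can be rewritten as
$$\int_0^1\frac{\ln P}E\,dv=\frac{{\cal I}'}2+\frac{(3z+4)\,\omega^2}{2z(z+4)} .$$
Collecting terms in (A.4),
$$I=\frac{\cal I}z-\frac{z+2}2\,{\cal I}'+\frac{\omega^2}{z+4},$$
which is (4.7).

## Appendix B. Monotonicity of the kernel

Let $C=\cosh\omega$. Then
$${\cal K}=8C\tanh\frac\omega2\;{\cal G}-4{\cal I}-4\omega^2\tanh^2\frac\omega2,\qquad\frac{d{\cal G}}{d\omega}=\frac{\omega^2(3-C)}{2\sinh^2\omega}.$$
Differentiating gives
$$\frac{d{\cal K}}{d\omega}=\frac{4(C^2-2)}{C+1}\,R,\qquad R=2{\cal G}+\frac{\omega^2(2-C)\coth(\omega/2)-2\omega(C-1)}{C^2-2}.\tag{B.1}$$
The function $R$ vanishes as $\omega\to0$ and as $\omega\to\infty$. It is smooth except at $C=\sqrt2$, and its derivative is elementary:
$$\frac{dR}{d\omega}=-\frac{\Psi}{(C^2-1)(C^2-2)^2},$$
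$$\Psi=2(C-1)(C^2-1)(C^2-2)+2\omega\sinh\omega\,(C^3-5C^2+6)-\omega^2(C^4-11C^2+14).$$

Expanding in multiple angles, $8\Psi=\sum_{n=4,6,\dots}\psi_n\omega^n/n!$ with
$$\psi_n=5^n-4^{n-2}(n^2-9n+32)-3^{n-1}(20n+21)+2^n(10n^2-8n+16)+76n+6 .$$
The first coefficients are $\psi_4=320$, $\psi_6=-768$ and $\psi_8=48640$. For $n\ge10$ the two subtracted terms are smaller than $0.3\cdot5^n$ and $0.45\cdot5^n$ respectively, so $\psi_n>0$. Hence for $\omega>0$
$$8\Psi\ge\omega^4\Big(\frac{40}3-\frac{16}{15}\omega^2+\frac{76}{63}\omega^4\Big)>0,$$
since the quadratic in $\omega^2$ has negative discriminant.

It follows that $R$ decreases on each side of $C=\sqrt2$. Given its limits, $R$ is negative for $C<\sqrt2$ and positive for $C>\sqrt2$. By (B.1), ${\cal K}$ is strictly increasing.
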